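\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\title{Vojta's Conjecture implies Galois uniformity for unicritical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

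\begin{abstract}
Let $K$ be a number field containing the $d$-th roots of unity. We show that under Vojta's Conjecture, a single constant bounds the index of the arboreal Galois representation of every stable unicritical polynomial of degree $d$ over $K$ that is not post-critically finite. For non-isotrivial polynomials over a function field of characteristic zero, the result is unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and let $K$ be a number field containing a primitive $d$-th root of unity $\zeta$. Let $f(x)=a(x-\gamma)^d+c\in K[x]$ be a unicritical polynomial whose iterates $f^n$ are separable. The absolute Galois group of $K$ permutes the roots of these iterates. Its image $G_K(f)$ is a closed subgroup of $[C_d]^\infty$, the infinite iterated wreath product of the cyclic group of order $d$. We call $f$ \textit{stable} if all of its iterates are irreducible over $K$, and \textit{post-critically finite} (PCF) if $\gamma$ has finite forward orbit.

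For stable non-PCF polynomials, $G_K(f)$ is expected to have finite index, in analogy with Serre's open image theorem \cite{Serre}. Finite index results for individual maps are discussed in \cite{Jones}; see also \cite{BDGHT,BT,GNT}. Following work of Hindes \cite{Hindes1,Hindes2}, Looper \cite[Question 1.3]{Looper} asked for the analogue of Serre's uniformity problem: is the index bounded in terms of $K$ and $d$ alone, as $f$ ranges over the irreducible non-PCF unicritical polynomials?

Looper bounded the index for stable monic $f$ in terms of $K$, $d$ and the ratio
\[\nu(f)=\frac{h(\gamma)}{\max\{1,h(c-\gamma)\}},\]
assuming the $abc$-Conjecture \cite[Theorem 1.4]{Looper}. For $d=2$ she also assumed a height uniformity conjecture, and that $K$ is $\Q$ or imaginary quadratic. Both conjectures follow from Vojta's Conjecture. The same ratio appears in Hindes's bound for quadratic polynomials over $k(t)$ \cite[Theorem 1]{Hindes1}. These proofs bound the last level at which the tower of splitting fields fails to have maximal degree, and this level is unbounded even for stable quadratic polynomials over $\Q$ \cite[Proposition 7.4]{Looper}. We show that the index is nevertheless uniformly bounded.

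\begin{thm}\label{thm:main}
Assume Vojta's Conjecture for $K$ (Conjecture \ref{conj:vojta}). There is a constant $C=C(K,d)$ such that
\[[[C_d]^\infty:G_K(f)]\le C\]
for every stable, non-PCF, unicritical $f\in K[x]$ of degree $d$.

More generally, for each $r\ge1$ there is a constant $C(K,d,r)$ that bounds the index for all non-PCF unicritical $f\in K[x]$ of degree $d$ whose iterates are separable and have at most $r$ irreducible factors over $K$.
\end{thm}

The number of irreducible factors of $f^n$ is at most the index. Theorem \ref{thm:main} therefore says that factorization of iterates is the only obstruction to uniformity. When $\nu(f)$ is large, we can control this obstruction using only the first iterate. We state the result in terms of the canonical height $\hat h_f$. For monic non-PCF $f$, the quantities $1+\hat h_f(0)/\hat h_f(\gamma)$ and $1+\nu(f)$ agree up to bounded factors.

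\begin{thm}\label{thm:irred}
Assume Vojta's Conjecture for $K$. There are constants $\tau$ and $C$, depending only on $K$ and $d$, such that $[[C_d]^\infty:G_K(f)]\le C$ for every irreducible, non-PCF, unicritical $f\in K[x]$ of degree $d$ with $\hat h_f(0)\ge\tau\hat h_f(\gamma)$.
\end{thm}

Under Vojta's Conjecture, Looper's question thus has a positive answer for all stable polynomials, and for all irreducible polynomials of large ratio. We do not settle it for irreducible, unstable polynomials of bounded ratio. For these, Theorem \ref{thm:main} makes it equivalent to a uniform bound on the number of factors of the iterates, which is a uniform version of eventual stability in the sense of \cite{JL}.

Vojta's Conjecture enters only through a one-variable consequence, Proposition \ref{prop:moving}. Its function field analogue is a theorem of Yamanoi \cite{Yamanoi}, so we also obtain the following.

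\begin{thm}\label{thm:ff}
Let $K$ be the function field of a curve over a field of characteristic zero containing $\zeta$. Then the conclusions of Theorems \ref{thm:main} and \ref{thm:irred} hold unconditionally for non-isotrivial $f$.
\end{thm}

To describe the proof, let $L$ be the level at which the height of the critical orbit overtakes that of the base point. Far above $L$, and at most levels far below $L$, primitive prime divisors of $f^n(\gamma)$ force the tower to be maximal (\S\ref{sec:primes}). This leaves a window of about $\log L$ levels, in which the earlier terms together have enough prime divisors to account for all of $f^n(\gamma)$. A multiplicative relation in this window can involve arbitrarily many terms, so it is not governed by any one variety. In \S\ref{sec:common} we bound, unconditionally, the number of levels that can support such a long relation. The idea is to treat many levels with a single auxiliary polynomial: the divisibility gained from $s$ levels grows like $s$, while the degree grows like $\sqrt s$. In \S\ref{sec:relations} a discriminant estimate excludes relations deep in the tree, and \S\ref{sec:galois} converts these facts into a bound on the index. Theorems \ref{thm:irred} and \ref{thm:ff} are proved in \S\ref{sec:applications}.

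\section{Preliminaries}

For a place $v$ of a number field $F$, let $n_v=[F_v:\Q_v]/[F:\Q]$, so that $h(x)=\sum_vn_v\log^+|x|_v$. For a prime $\p$ of $F$ with residue field $k_\p$, let $N_\p=(\log\#k_\p)/[F:\Q]$. The \textit{mass} of a finite set $\cX$ of primes is $N(\cX)=\sum_{\p\in\cX}N_\p$. We use without comment the inequality
\[\sum_{v_\p(x)>0}v_\p(x)N_\p\le h(x)\qquad(x\in F^*).\]
The height of a polynomial is the projective height of its vector of coefficients. Implied constants depend only on $K$, $d$, and the parameters $\rho$ and $\delta$ introduced below, unless a subscript indicates otherwise. The words \textit{bounded} and \textit{large} have the same meaning.

Since $f$ is non-PCF, we have $c\ne\gamma$. After conjugating by $x\mapsto\gamma+(c-\gamma)x$, we may assume that
\[f(x)=tx^d+1,\]
with the base point $0$ replaced by some $\beta\in K$. Put
\[c_n=f^n(0),\qquad V_n=f^{-n}(\beta),\qquad K_n=K(V_n).\]
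The elements of $V_n$ are the vertices of \textit{depth} $n$ in the preimage tree. The iterated preimages of a vertex lie \textit{above} it. For $\theta\in V_n$, let
\[\rho(\theta)=[K(\theta):K]/d^n.\]
Along a branch of the tree, $\rho(\theta)$ decreases only when a Galois orbit splits, and then by a factor of at most $d$. The hypothesis of Theorem \ref{thm:main} therefore gives $\rho(\theta)\ge d^{1-r}$ for all $\theta$. In both Theorem \ref{thm:main} and Theorem \ref{thm:irred}, the point $\beta$ is not periodic and differs from every $c_n$ with $n\ge1$. We assume these two properties throughout.

Let $g_v(x)=\lim d^{-n}\log^+|f^n(x)|_v$, so that $\hat h_f=\sum_vn_vg_v$. Put
\[\lambda=\hat h_f(0),\qquad H=\hat h_f(\beta),\qquad T_n=H+d^n\lambda.\]
Let $b_v=\bigl|\log|t|_v\bigr|$ for finite $v$, and $b_v=\bigl|\log|t|_v\bigr|+\log2$ for archimedean $v$.

\begin{lem}\label{lem:heights}
We have $\bigl|g_v(x)-\log^+|x|_v\bigr|\le b_v$ and $\lambda\asymp1+h(t)\asymp\sum_vn_vb_v$. In particular, $h=\hat h_f+O(\lambda)$.
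\end{lem}

\begin{proof}
The first bound follows by telescoping from $\bigl|\log^+|f(x)|_v-d\log^+|x|_v\bigr|\le b_v$. Thus $|h-\hat h_f|\le2h(t)+\log2$, which bounds $\lambda$ from above. As $c_3$ is a polynomial in $t$ of degree $d+1\ge3$, we also get $d^3\lambda\ge h(t)-O(1)$. Only finitely many $t\in K$ have bounded height, and $\lambda>0$ whenever $f$ is non-PCF.
\end{proof}

Let $L\ge0$ be the least integer with $H<d^{L+1}\lambda$. If $L\ge1$, then
\[d^L\lambda\le H<d^{L+1}\lambda.\]
The notation $o(H)$ refers to $L\to\infty$, uniformly in $t$ and $\beta$.

Let $W_n\cong[C_d]^n$ be the group of automorphisms of the first $n$ levels of the tree that commute with multiplication by $\zeta$ on each set of siblings. It contains $G_n=\Gal(K_n/K)$. We say that level $n$ is \textit{maximal} if $[K_n:K_{n-1}]=d^{d^{n-1}}$.

We use Kummer theory as in \cite{Stoll}. The children of $\theta$ are the $d$-th roots of $(\theta-1)/t$. Hence level $n$ is maximal if and only if, for each prime $p\mid d$, the elements $(\theta-1)/t$ with $\theta\in V_{n-1}$ are independent modulo $p$-th powers in $K_{n-1}$. For a vertex $\theta$ and $s\ge1$, put
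\begin{equation}\label{eqn:Delta}
\Delta_s(\theta)=\prod_{f^{s-1}(\vartheta)=\theta}\frac{\vartheta-1}{t}=\pm t^{-e_s}(c_s-\theta),
\end{equation}
where $e_s$ is an integer. A $d$-th root of $\Delta_s(\theta)$ is obtained by multiplying together one child of each $\vartheta$. The action on these roots, for $s\le b$, is the abelianization map $W_b\to C_d^b$ of the group of the subtree above $\theta$.

We also need some commutator calculations that are standard for branch groups \cite{Grigorchuk}. In $W=W_n$, let $W^x$ be the subgroup supported above the vertex $x$. Let $\Gamma_a$ be the product of the commutator subgroups $(W^x)'$ over all $x$ of depth $a$.

\begin{lem}\label{lem:group}\leavevmode
\begin{enumerate}
\item[(a)] $[\Gamma_a,\Gamma_a]\supseteq\Gamma_{a+2}$.
\item[(b)] Let $X\le W$ contain $\Gamma_1$ and act transitively at depth $a\ge1$. If a normal subgroup $M$ of $X$ moves a vertex of depth $a$, then $M\supseteq[\Gamma_a,\Gamma_a]$. If moreover $X=W$, then $M\supseteq\Gamma_a$.
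\item[(c)] The derived length of $W/[\Gamma_1,\Gamma_1]$ is at most $3$, and that of $W_6$ is greater than $3$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $x_1,x_2,x_3$ be distinct grandchildren of a vertex $x$ of depth $a$, and let $y,z\in W^{x_1}$. The group $(W^x)'$ contains elements $yy'$ and $zz'$ with $y'\in W^{x_2}$ and $z'\in W^{x_3}$. Their commutator is $[y,z]$.

For (b), suppose that $g\in M$ moves $x$, and let $y,z\in X\cap W^x$. Then $gy^{-1}g^{-1}$ commutes with $y$ and $z$, so $[y,z]=[y\cdot gy^{-1}g^{-1},z]\in M$. Now use transitivity.

For (c), we have $W''\subseteq\Gamma_1$. On the other hand, (a) gives $W'''\supseteq\Gamma_4$, which is nontrivial in $W_6$.
\end{proof}

\section{Vojta's Conjecture and primitive prime divisors}\label{sec:primes}

We assume the case of rational points in \cite[Conjecture 2.3]{Vojta}. By \cite[Theorem 3.1]{Vojta}, it follows from Vojta's earlier conjecture for points of bounded degree. Here $N^{(1)}(D,P)$ is the mass of the set of primes at which $P$ meets $D$ in a fixed model.

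\begin{conj}[Vojta]\label{conj:vojta}
Let $X$ be a smooth projective variety over $K$, let $D$ be a normal crossings divisor, let $A$ be a big divisor, and let $\epsilon>0$. Then
\[N^{(1)}(D,P)\ge h_{K_X+D}(P)-\epsilon h_A(P)-O(1)\]
for all $P\in X(K)$ outside a proper Zariski closed subset.
\end{conj}

The next proposition is derived by Noetherian induction, in the manner of Ih's work on height uniformity \cite{Ih}.

\begin{prop}\label{prop:moving}
Assume Conjecture \ref{conj:vojta}. Let $q\ge1$ and $\epsilon>0$. For all monic separable $F\in K[X]$ of degree $q$, and all $x\in K$ with $F(x)\ne0$,
\[N\bigl(\{\p:v_\p(F(x))>0\text{ or }v_\p(x)<0\}\bigr)\ge(q-1-\epsilon)h(x)-O_{q,\epsilon}(1+h(F)).\]
\end{prop}

\begin{proof}
Let $Y$ be an irreducible $K$-subvariety of the space of monic separable polynomials of degree $q$. By Noetherian induction, it suffices to prove the inequality on a nonempty open subset of $Y$, with constants depending on $Y$. We may assume that $Y$ is smooth with trivial canonical bundle, and is the complement of a hypersurface section in its closure $\overline Y\subseteq\PP^q$. We may also assume that $Y(K)\ne\emptyset$, so that $Y$ is geometrically irreducible.

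The divisor $D_0=\{F(x)=0\}\cup\{x=\infty\}$ on $Y\times\PP^1$ is smooth. Choose a resolution $X\to\overline Y\times\PP^1$ that is an isomorphism over $Y\times\PP^1$, with boundary $E$, such that $D=\overline{D_0}+E$ has normal crossings. Let $A_1$ and $A_2$ be the pullbacks of the hyperplane classes of $\PP^q$ and $\PP^1$. Then $K_X+D-(q-1)A_2$ is equivalent to a divisor supported on $E$. A multiple of $A_1$ is equivalent to an effective divisor with support $E$. Hence, away from $E$, the heights and counting functions of the components of $E$ are $O(1+h(F))$. Conjecture \ref{conj:vojta} with $A=A_1+A_2$ gives the inequality outside a proper closed subset $Z$.

Some nonzero polynomial in $x$, with coefficients regular on $Y$, vanishes on $Z\cap(Y\times\mathbb A^1)$. Shrink $Y$ so that its leading coefficient has no zeros. The points of $Z$ then satisfy $h(x)\ll1+h(F)$, and the inequality holds trivially for them.
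\end{proof}

We assume Conjecture \ref{conj:vojta} from now on, except in \S\ref{sec:common}. Let $S$ be the set of primes of $K$ that divide $d$ or at which $t$ is not a unit. Then $N(S)\ll\lambda$. For $n\ge1$, put
\[\cD_n=\{\p\notin S:v_\p(c_n-\beta)>0\},\quad\cA_n=\{\p\notin S:v_\p(c_n-\beta)=1\},\quad\cP_n=\cA_n\setminus\bigcup_{m<n}\cD_m.\]
We have $N(\cD_n)\le T_n+O(\lambda)$. For $m<n$, a prime in $\cD_m\cap\cD_n$ divides the nonzero numbers $c_n-c_m$ and $f^{n-m}(\beta)-\beta$. The first of these gives
\begin{equation}\label{eqn:gcd1}
N(\cD_m\cap\cD_n)\ll d^n\lambda.
\end{equation}
For $m>L$, the second and the bound on $N(\cD_m)$ give $N(\cD_m\cap\cD_n)\ll\min\{d^m,d^{n-m+L}\}\lambda$. Hence
\begin{equation}\label{eqn:gcd2}
\sum_{L<m<n}N(\cD_m\cap\cD_n)\ll d^{(n+L)/2}\lambda.
\end{equation}

Fix $0<\rho\le1$. We call $n$ \textit{exceptional} if $N(\cA_n)<(1-\rho/20)T_n$.

\begin{lem}\label{lem:exceptional}
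The number of exceptional levels is bounded, and each of them is at most $L+O(1)$.
\end{lem}

\begin{proof}
We use the inequality $N(\cA_n)\ge2N(\cD_n)-T_n-O(\lambda)$. Apply Proposition \ref{prop:moving} to the monic multiple of $f^k(X)-\beta$, with $x=c_{n-k}$. Since $x$ is $S$-integral, we obtain
\[N(\cA_n)\ge(1-4d^{-k})d^n\lambda-O_k(d^L\lambda).\]
Taking $k$ large and then $B$ large shows that no $n\ge L+B$ is exceptional.

Next let $m_1,\dots,m_q\le L-B$ be distinct. Apply Proposition \ref{prop:moving} to $\prod_i(X-c_{m_i})$, with $x=\beta$. The poles of $\beta$ have mass at most $h(\beta)$, so
\[\sum_iN(\cA_{m_i})\ge(q-6)H-O_q(d^{-B}H).\]
For $q=\lceil140/\rho\rceil$ and $B$ large, the $m_i$ cannot all be exceptional.
\end{proof}

Let $\cX\subseteq\cD_n$ and $\theta\in V_l$, with $l<n$. Write $\cX(\theta)$ for the set of $\p\in\cX$ such that $c_{n-l}\equiv\theta$ modulo some prime of $\overline K$ over $\p$. This set depends only on the Galois orbit of $\theta$. Every other prime of $\cX$ divides the product of the $c_{n-l}-\theta'$, taken over the $\theta'\in V_l$ that are not conjugate to $\theta$. Each factor has height at most $d^{-l}T_n+O(\lambda)$. Therefore
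\begin{equation}\label{eqn:orbit}
N(\cX(\theta))\ge N(\cX)-(1-\rho(\theta))T_n-O(d^l\lambda).
\end{equation}

If $\p\in\cD_n$ lies in none of $\cD_1,\dots,\cD_l$, then $f^l-\beta$ is separable modulo $\p$, so $\p$ is unramified in $K_l$. Suppose in particular that $\theta\in V_{n-1}$ and $\p\in\cP_n(\theta)$. By \eqref{eqn:Delta}, there is a prime of $K_{n-1}$ over $\p$ at which $\theta-1$ has valuation $1$, and at which $\theta'-1$ is a unit for every other $\theta'\in V_{n-1}$. Thus
\begin{equation}\label{eqn:criterion}
\text{level $n$ is maximal if $\cP_n(\theta)\ne\emptyset$ for all $\theta\in V_{n-1}$.}
\end{equation}

The treatment of high levels adapts the arguments of \cite{GNT,Looper}.

\begin{prop}\label{prop:high}
There is a constant $B$ with the following property. If $\rho(\theta)\ge\rho$ for all $\theta$ of depth at most $9L/8+B$, then every level $n>9L/8+B$ is maximal.
\end{prop}

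\begin{proof}
By \eqref{eqn:gcd2}, we have $N(\cA_n\setminus\cP_n)\ll(Ld^L+d^{(n+L)/2})\lambda$. Lemma \ref{lem:exceptional} then gives a constant $B_0$ such that $N(\cP_n)\ge(1-\rho/2)T_n$ for $n\ge9L/8+B_0$. By \eqref{eqn:orbit}, there is a constant $s$ such that, for these $n$, the set $\cP_n(\theta)$ is nonempty whenever $\theta\in V_{n-s}$ and $\rho(\theta)\ge\rho$. For such a $\theta$, some $\theta'\in V_{n-1}$ above $\theta$ has $\cP_n(\theta')\ne\emptyset$.

The number of Galois orbits on $V_m$ is nondecreasing, and is at most $1/\rho$ for $m\le9L/8+B$. If $B$ is large, there is therefore an $n>s$ in $[9L/8+B_0,9L/8+B]$ such that $V_{n-s}$ and $V_{n-1}$ have the same number of orbits. Each orbit on $V_{n-1}$ is then the full preimage of an orbit on $V_{n-s}$. By \eqref{eqn:criterion}, level $n$ is maximal. Hence no orbit splits at level $n$, and the argument applies to $n+1$. The result follows by induction.
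\end{proof}

\begin{lem}\label{lem:low}
Suppose that $\rho(\theta)\ge\rho$ for all $\theta$, and that $L$ is large. Let $m\le L/2$ be non-exceptional. Then $N(\cP_m(\theta))\ge\frac9{10}\rho(\theta)H$ for every $\theta$ of depth less than $m$. In particular, level $m$ is maximal.
\end{lem}

\begin{proof}
By \eqref{eqn:gcd1}, we have $N(\cA_m\setminus\cP_m)\ll md^m\lambda=o(H)$. Now apply \eqref{eqn:orbit} and \eqref{eqn:criterion}.
\end{proof}

\section{Common prime divisors in the critical orbit}\label{sec:common}

This section is unconditional. Fix $0<\delta<1$, and assume that $L\ge1$.

\begin{definition*}
Let $j\ge1$ and $R=d^j$. We say that $j$ is \textit{$\delta$-entangled} if there are a set $I\subseteq\{1,\dots,L\}$ and pairwise disjoint sets $\cE_m\subseteq\cD_m\cap\cD_{L+j}$, for $m\in I$, such that
\[|I|\le R/\delta,\qquad\sum_{m\in I}N(\cE_m)\ge\delta RH,\]
and no $\cE_m$ meets $\cD_{m'}$ for any $L<m'<L+j$.
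\end{definition*}

\begin{thm}\label{thm:entangled}
The number of $\delta$-entangled integers is bounded in terms of $K$, $d$ and $\delta$.
\end{thm}

Each $\cE_m$ has mass $O(H)$. Hence $R\ll L$, and in particular $8j\le L$ if $j$ is large. Also, deleting $O(j)$ elements of $I$ removes a mass of only $O(jH)$. The last condition in the definition makes the sets of primes attached to distinct $j$ disjoint.

Our first lemma uses interpolation with multiplicities, as in the methods of Coppersmith \cite{Coppersmith} and Guruswami--Sudan \cite{GS}; see \cite{CH} for versions over number fields.

\begin{lem}\label{lem:aux}
Let $(A_i,B_i,\mu_i)$ be a finite family, where $A_i,B_i\in\cO_{K,S}[X]$, the leading coefficient of $A_i$ is an $S$-unit, and $\mu_i\ge1$ is an integer. Let $h_0\gg1$ bound $h(\xi)$ and $h(B_i(\xi))$ for all roots $\xi$ of $A_i$. Let $a,b\ge0$ be integers with
\[(a+1)(b+1)\ge2\sum_i\mu_i^2\deg A_i.\]
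Then there is a nonzero $Q\in K[X,Y]$, of bidegree at most $(a,b)$ and height $O((a+b+1)h_0)$, with the following property.

Let $x,y\in K$ with $Q(x,y)\ne0$. Let $\cX_i$ be pairwise disjoint sets of primes outside $S$. Suppose that at each $\p\in\cX_i$, the numbers $x,y$ are integral, $A_i(x)\equiv0$, and $y\equiv B_i(x)$. Then
\begin{equation}\label{eqn:aux}
\sum_i\mu_iN(\cX_i)\le ah(x)+bh(y)+O((a+b+1)h_0).
\end{equation}
\end{lem}

\begin{proof}
We require $Q$ to vanish to order $\mu_i$ at $(\xi,B_i(\xi))$ for each root $\xi$ of $A_i$. In terms of Taylor coefficients, this is a Galois-stable system of at most $\sum\mu_i^2\deg A_i$ linear equations, each of height $O((a+b+1)h_0)$. The solution space is defined over $K$. Its dimension is at least the number of equations, and its height is at most the sum of their heights. Siegel's lemma \cite{BV} gives a nonzero solution of the stated height.

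Scale $Q$ so that one coefficient equals $1$, and let $v_\p(Q)$ be the least valuation of a coefficient. Let $A$ be the monic squarefree polynomial with the same roots as $A_i$. For $k<\mu_i$, the coefficient of $Z^k$ in $Q(X,B_i(X)+Z)$ is divisible by $A^{\mu_i-k}$. By Gauss's lemma, $v_\p(Q(x,y))\ge\mu_i+v_\p(Q)$ for $\p\in\cX_i$. The left side of \eqref{eqn:aux} is thus at most $h(Q(x,y))+h(Q)$.
\end{proof}

We will use this lemma to produce curves through $(c_L,\beta)$. The next two lemmas show that an entangled level forbids such curves. They rest on the rapid growth of the critical orbit.

\begin{lem}\label{lem:lacunary}
Let $j$ be large and $R=d^j$. Let $Q\in K[X,Y]$ have bidegree $(e_1,e_2)$, with $e_1,e_2<R$. Let $I$ be a finite set of integers $m\ge4j$ with $Q(X,c_m)\ne0$. Let $k_m$ be the number of distinct common roots of $Q(X,c_m)$ and $f^j(X)-c_m$. Then
\[\sum_{m\in I}k_m\le2e_1(e_2+1).\]
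\end{lem}

\begin{proof}
By Lemma \ref{lem:heights}, there is a place $v$ with $g_v(0)>0$ and $b_v\ll g_v(0)$. Extend it to $\overline K$, and put $u_m=d^{m-j}g_v(0)\ge R^3g_v(0)$. If $f^j(\xi)=c_m$, then
\[\bigl|\log|\xi|_v-u_m\bigr|\le b_v,\qquad\bigl|\log|c_m|_v-Ru_m\bigr|\le b_v.\]

To each monomial $Q_{ab}X^aY^b$ of $Q$ attach the linear function $\log|Q_{ab}|_v+(a+Rb)u$ of $u$. The slopes are distinct, and are ordered lexicographically by $(b,a)$. Choose exponents $(a_m^-,b_m^-)$ and $(a_m^+,b_m^+)$ whose functions are maximal at $u=3u_m/4$ and $u=5u_m/4$, respectively. Since $5u_m/4<3u_{m+1}/4$, the resulting sequence of slopes is nondecreasing. Thus $b_m^-\ne b_m^+$ for at most $e_2$ values of $m$, and these contribute at most $e_1e_2$ to $\sum k_m$. Over the remaining $m$, we have $\sum(a_m^+-a_m^-)\le e_1(e_2+1)$. It suffices to show that $k_m\le a_m^+-a_m^-$ for each of them.

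Fix such an $m$, and let $\Lambda$ be the maximum of the linear functions at $u_m$. A function whose slope lies outside the interval between the two chosen slopes has value at most $\Lambda-u_m/4$ at $u_m$. The slopes inside this interval belong to monomials with $b=b_m^-$ and $a_m^-\le a\le a_m^+$. Write $Q(X,c_m)=\sum_aq_aX^a$. It follows that
\[\log|q_a|_v+au_m\le\Lambda-u_m/4+O(Rb_v)\qquad\text{for }a\notin[a_m^-,a_m^+],\]
while $\log|q_a|_v+au_m\ge\Lambda-O(Rb_v)$ for some $a\in[a_m^-,a_m^+]$.

Put $\psi(z)=\max_a\{\log|q_a|_v+a(u_m+z)\}$ and $z_0=u_m/(8R)$. For $|z|\le z_0$, the maximum is attained in $[a_m^-,a_m^+]$. Hence
\[\psi(z_0)+\psi(-z_0)-2\psi(0)\le(a_m^+-a_m^-)z_0.\]
By Gauss's lemma if $v$ is finite, and by comparison with the Mahler measure otherwise,
\[\psi(z)=\text{constant}+\sum_{Q(\xi,c_m)=0}\max\{u_m+z,\log|\xi|_v\}+O(Rb_v),\]
where roots are counted with multiplicity. Each summand is convex in $z$. Each of the $k_m$ common roots contributes at least $z_0-b_v$ to the second difference. Therefore
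\[k_m\le a_m^+-a_m^-+O(Rb_v/z_0)=a_m^+-a_m^-+O(1/R).\]
As $k_m$ is an integer, this completes the proof.
\end{proof}

\begin{lem}\label{lem:curve}
There is a constant $0<\kappa<1$ with the following property. Let $j$ be large and $\delta$-entangled, and let $R=d^j$. If $Q\in K[X,Y]$ is nonzero, has degree at most $\kappa R$ in each variable, and satisfies $h(Q)\le H/R^2$, then $Q(c_L,\beta)\ne0$.
\end{lem}

\begin{proof}
Suppose that $Q(c_L,\beta)=0$. Replace $Q$ by a $K$-irreducible factor vanishing at this point, scaled to have a coefficient equal to $1$. By Gelfond's inequality, we still have $h(Q)\ll H/R^2$. Let $(e_1,e_2)$ be its bidegree. A nonzero polynomial in one variable vanishing at $\beta$ has height at least $h(\beta)-\log2\gg H$. Thus $e_1\ge1$, and by irreducibility no $Q(X,c_m)$ is zero.

Delete from $I$ all $m$ outside $[4j,L-4j]$, and delete the primes at which $Q$ is not integral. This removes a mass of $O(jH)$. For the remaining $m$, the number $c_m$ and the roots $\xi$ of $f^j(X)-c_m$ have height $O(H/R^4)$. Let $A_m(X)$ be the product of $X-\xi$ over the distinct roots with $Q(\xi,c_m)=0$. Let $z_m\in K^*$ be the product of $Q(\xi,c_m)$ over the other roots. Then $h(z_m)\ll H/R$.

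Let $\p\in\cE_m$. Since $f^j(c_L)\equiv\beta\equiv c_m$, some root $\xi$ is congruent to $c_L$ at a prime over $\p$. At that prime, $Q(\xi,c_m)\equiv Q(c_L,\beta)=0$. So $\p$ divides $z_m$ or $A_m(c_L)$. The primes of the first kind have total mass $O(|I|H/R)=O(H)$, and we delete them too.

By Lemma \ref{lem:lacunary}, we may apply Lemma \ref{lem:aux} to the family $(A_m,c_m,1)$, with $(a,b)=(e_1-1,4e_2+3)$. This gives a polynomial $Q_1$ of height $O(H/R^3)$. As $Q$ is irreducible and $\deg_XQ_1<\deg_XQ$, the resultant of $Q$ and $Q_1$ with respect to $X$ is a nonzero polynomial in $Y$. Its height is $O(H/R)$, so it does not vanish at $\beta$. Hence $Q_1(c_L,\beta)\ne0$. Now \eqref{eqn:aux} gives
\[\delta RH\ll(j+e_1+e_2)H\ll(j+\kappa R)H.\]
This is false if $\kappa$ is small and $j$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entangled}]
We choose a large constant $s$, and then a large constant $u$. We may ignore entangled integers below any fixed bound, so all those considered are large.

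\textit{Construction of curves.} Let $j_1<\dots<j_s$ be entangled, with $R_i=d^{j_i}$ and index sets $I_i$. Suppose that we are given subsets $I_i'\subseteq I_i$ carrying mass at least $\delta R_iH/2$. Let $0\le g\le L$. Assume either that $g=0$, or that all elements of all $I_i'$ are at least $L-g$. To each pair $(i,m)$ with $m\in I_i'$ attach the multiplicity $\mu=R_s/R_i$ and the polynomials
\[(A,B)=\begin{cases}\bigl(f^{j_i}(X)-c_m,\ c_m\bigr)&\text{if }g=0,\\[2pt]\bigl(f^{g+j_i}(X)-f^{g+m-L}(X),\ f^{g+m-L}(X)\bigr)&\text{if }g>0.\end{cases}\]
The point $(x,y)=(c_{L-g},\beta)$ satisfies the congruences of Lemma \ref{lem:aux} at the corresponding primes. If $g=0$, we may take $h_0\asymp\max_md^m\lambda$. If $g>0$, the roots of each $A$ are preperiodic, so we may take $h_0\asymp\lambda$.

We have $\sum\mu^2\deg A\le sd^gR_s^2/\delta$. Lemma \ref{lem:aux} therefore applies with $(a,b)=(d^ge,e)$, for an integer $e\asymp\sqrt s\,R_s$. The left side of \eqref{eqn:aux} is at least $s\delta R_sH/2$. The right side is $O(\sqrt s\,R_sH)$, with a constant independent of $s$. For $s$ large, we conclude that
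\begin{equation}\label{eqn:curve}
Q(c_{L-g},\beta)=0,\qquad h(Q)\ll d^geh_0.
\end{equation}

\textit{First application.} Let $j$ be entangled, and let $R=d^j$. Call an entangled $i\le j-u$ \textit{low for} $j$ if, in its index set, the elements $m\le L-4j$ carry mass at least $\delta d^iH/2$. We claim that fewer than $s$ integers are low for $j$. Otherwise, apply the construction with $g=0$. For $u$ large we have $e\le\kappa R$, and \eqref{eqn:curve} gives $h(Q)\ll H/R^3$. This contradicts Lemma \ref{lem:curve}.

\textit{Second application.} We may assume that there are at least $2s+u$ entangled integers. Let $j$ be the $(2s+u)$-th, and let $R=d^j$. At least $s$ of the first $2s$ are not low for $j$. Apply the construction to these, with $g=4j$. The polynomial $Q$ has bidegree at most $(R^5,R)$ and height $O(R^5\lambda)$. Put
\[\widetilde Q(X,Y)=\prod_{f^g(Z)=X}Q(Z,Y)\in K[X,Y].\]
This is a nonzero polynomial of bidegree at most $(R^5,R^5)$ that vanishes at $(c_L,\beta)$. Up to a scalar it is the resultant of $f^g(Z)-X$ and $Q(Z,Y)$. As $h(f^g(Z)-X)\ll R^4\lambda$, we get $h(\widetilde Q)\ll R^9\lambda$. Any entangled $j'$ satisfies $H\ge d^{8j'}\lambda$. Lemma \ref{lem:curve}, applied to $\widetilde Q$, therefore shows that no $j'\ge6j$ is entangled.

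Finally, let $j'<6j$ be the largest entangled integer. For an entangled $i$ with $j\le i\le j'-u$, the elements $m>L-4j'$ carry a mass of $O(jH)$, which is less than $\delta d^iH/2$. So every such $i$ is low for $j'$, and there are fewer than $s$ of them. In total there are at most $3s+2u$ large entangled integers.
\end{proof}

\section{Height bounds and multiplicative relations}\label{sec:relations}

In this section and the next, we assume that $\rho(\theta)\ge\rho$ for all $\theta$, and that $L$ is large. Put $n_*=\lfloor5L/4\rfloor$. By Proposition \ref{prop:high}, all levels beyond $n_*$ are maximal.

\begin{definition*}
Let $p\mid d$ be prime, and let $1\le l<n_*$. A \textit{relation of depth} $l$ is a nonzero family $u(m,\theta)\in\F_p$, indexed by $l<m\le n_*$ and $\theta\in V_l$, such that
\[\prod_{m,\theta}\Delta_{m-l}(\theta)^{u(m,\theta)}\]
is a $p$-th power in $K_l$. Its \textit{support} is the set $I$ of those $m$ for which some $u(m,\theta)$ is nonzero, and its \textit{top} is $\max I$. The relation is \textit{local} if it involves only the vertices $\zeta^i\theta$ for a single $\theta\in V_l$, and the product is a $p$-th power in $K(\theta)$.
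\end{definition*}

\begin{lem}\label{lem:support}
There are constants $C_1$ and $\delta>0$, depending only on $K$, $d$ and $\rho$, for which the following holds. Consider a relation of depth $l\le L/2$ with support $I$ and top $n$, and put $R=d^{n-L}$.
\begin{enumerate}
\item[(a)] $|I|\ll l+R$.
\item[(b)] If $n$ is not exceptional, then $R\gg1/l$.
\item[(c)] If $R\ge C_1l$, then $n-L$ is $\delta$-entangled, with index set contained in $I$. If the relation is local, we may also arrange that $c_{n-l+1}\equiv c_{m-l+1}$ modulo every prime of $\cE_m$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m\in I$, choose $\theta_m$ with $u(m,\theta_m)\ne0$, and put $\cA_m'=\cA_m(\theta_m)$. If $m$ is not exceptional, then \eqref{eqn:orbit} gives $N(\cA_m')\ge\rho T_m/2$.

Suppose that $\p\in\cA_m'$ lies in none of $\cD_1,\dots,\cD_l$, so that it is unramified in $K_l$. At a suitable prime of $K_l$ over $\p$, the element $\Delta_{m-l}(\theta_m)$ has valuation $1$, and the other $\Delta_{m-l}(\theta)$ are units. The valuation of the whole product is divisible by $p$. Hence, at this prime,
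\begin{equation}\label{eqn:partner}
c_{m-l}\equiv\theta_m\quad\text{and}\quad c_{m'-l}\equiv\theta'
\end{equation}
for some $m'\ne m$ and some $\theta'$ with $u(m',\theta')\ne0$. In all cases, then, each $\p\in\cA_m'$ lies in $\cD_{m'}$ for some $m'\ne m$ in $I\cup[1,l]$.

For (a), let $B$ be a large constant, and let $I_0=I\cap[1,L-B]$. By \eqref{eqn:gcd1},
\[\sum_{m\in I_0}\ \sum_{\substack{m'\in I_0\cup[1,l]\\m'\ne m}}N(\cD_m\cap\cD_{m'})\ll(|I_0|+l)\sum_{m\in I_0}d^m\lambda\ll(|I_0|+l)d^{-B}H.\]
After the primes counted here are removed, the sets $\cA_m'$ with $m\in I_0$ are pairwise disjoint. They are then contained in the union of the $\cD_{m'}$ with $L-B<m'\le n$, which has mass $O((B+R)H)$. By Lemma \ref{lem:exceptional}, it follows that
\[|I_0|\ll1+(|I_0|+l)d^{-B}+B+R.\]
Taking $B$ large bounds $|I_0|$. Since $|I\setminus I_0|\le B+R$, this proves (a).

For (b), apply \eqref{eqn:gcd1} to the primes of $\cA_n'$. This gives $H\ll(|I|+l)d^n\lambda\ll(l+R)RH$.

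For (c), if $C_1$ is large then $n$ is not exceptional, and $N(\cA_n')\gg RH$. Remove from $\cA_n'$ the primes lying in some $\cD_m$ with $m\le l$ or $L<m<n$. By \eqref{eqn:gcd2}, they have mass $O((l+\sqrt R)H)$. The remaining primes have mass $\gg RH$. Assign each of them to an index $m'\in I\cap[1,L]$ given by \eqref{eqn:partner}. By (a), we have $|I|\ll R$, so $n-L$ is $\delta$-entangled for a suitable constant $\delta$. For a local relation we have $f(\theta_n)=f(\theta')$, and the last assertion follows from \eqref{eqn:partner}.
\end{proof}

We fix this value of $\delta$. The next estimate is a variant of Silverman's bound for discriminants in terms of heights \cite{Silverman}. Let $F'/F$ be an extension of number fields of degree $M$. For $z\in F'$, put
\[\|z\|=\sum_{v}n_v\max_\sigma\log^+|\sigma z|_v,\]
where $v$ runs over the places of $F$, and $\sigma$ over the $F$-embeddings of $F'$ into $\overline{F_v}$. Note that $\|zz'\|\le\|z\|+\|z'\|$.

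\begin{lem}\label{lem:disc}
Let $z_1,\dots,z_M$ be a basis of $F'/F$, integral over every prime in a set $\cX$ of primes of $F$. Then
\[\sum_{\q\in\cX}v_\q(\disc(F'/F))N_\q\le2\sum_i\|z_i\|+2M\log M.\]
\end{lem}

\begin{proof}
Apply the product formula to $\det(\sigma z_i)^2\in F^*$. At primes in $\cX$ it is divisible by the discriminant. At the other places, bound it by expanding the determinant.
\end{proof}

For $i=\sum_ai_ad^a$ written in base $d$, let $P_i(X)=\prod_af^a(X)^{i_a}$. This polynomial has degree $i$ and $S$-integral coefficients. If $F\supseteq K$, $\theta\in V_l$ and $i<d^l$, then Lemma \ref{lem:heights} gives
\begin{equation}\label{eqn:basis}
\|P_i(\theta)\|\le id^{-l}H+O(l\lambda).
\end{equation}

\begin{prop}\label{prop:local}
There is a constant $l_0$ such that there are no local relations of depth $l\ge l_0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:exceptional}, there is a bounded $k$ such that $k+1$, $k+2$ and $k+3$ are not exceptional. These levels are maximal by Lemma \ref{lem:low}. Suppose that there is a local relation at $\theta\in V_l$, with $l$ large. Let $I$ be its support and $n$ its top, and put $j=n-L$ and $R=d^j$. There are two cases.

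\textit{Case (i): $R\le d^{l/2}$.} Then $|I|+R\ll d^{l/2}$. This follows from Lemma \ref{lem:support}(a) if $l\le L/2$, and from $|I|\le n_*$ otherwise. Write $\theta_m$ for the vertex of depth $m$ below $\theta$. Put $F=K(\theta_k)$ and $M=[K(\theta):F]\le d^{l-k}$. Let $\cX$ be the set of primes of $F$ over $\cP_{k+1}\cup\cP_{k+2}\cup\cP_{k+3}$, and put
\[\Sigma=\frac1M\sum_{\q\in\cX}v_\q(\disc(K(\theta)/F))N_\q.\]

We first bound $\Sigma$ from below. Let $1\le i\le3$ and $\p\in\cP_{k+i}(\theta_k)$. At some prime over $\p$, a vertex $\theta'\in V_{k+i-1}$ above $\theta_k$ has $\theta'-1$ of valuation $1$. The children of $\theta'$ have valuation $1/d$, and by maximality they are conjugate to $\theta_{k+i}$ over $F$. So there is a prime $\q$ of $F$ over $\p$ with $v_\q(\disc(K(\theta_{k+i})/F))\ge d-1$. This gives
\[v_\q(\disc(K(\theta)/F))\ge(d-1)M/d^i.\]
Since $N_\q\ge N_\p/[F:K]$ and $[F:K]=\rho(\theta_k)d^k$, Lemma \ref{lem:low} yields
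\begin{equation}\label{eqn:lower}
\Sigma\ge\frac9{10}(1-d^{-3})\frac H{d^k}>\frac34\cdot\frac H{d^k}.
\end{equation}

We next use the relation to build a small basis. By \eqref{eqn:Delta}, there is a $y\in K(\theta)$ with $y^p=\Phi(\theta)$, where
\[\Phi(X)=\pm t^e\prod_{m\in I}\prod_{i=0}^{d-1}(c_{m-l}-\zeta^iX)^{u(m,\zeta^i\theta)}\]
and all exponents lie in $[0,p-1]$. The roots $\zeta^{-i}c_{m-l}$ are distinct because $f$ is non-PCF. Hence $Y^p-\Phi(X)$ is irreducible over $F(X)$. Its degree $\phi=\deg\Phi$ in $X$ satisfies $\phi\ll|I|$, and
\[\|y\|\ll\sum_{m\in I}(d^{m-l}\lambda+d^{-l}H)\ll(R+|I|)d^{-l}H\ll d^{-l/2}H.\]

Let $a=\max\{0,\lfloor M/p\rfloor-\phi\}$. The elements $y^bP_i(\theta)$, with $0\le b<p$ and $0\le i<a$, are linearly independent over $F$. Indeed, a dependence gives a nonzero element of $F(X)(\Phi^{1/p})$ whose norm to $F(X)$ is a polynomial vanishing at $\theta$. This norm is nonzero and has degree at most $p(a-1)+(p-1)\phi<M$, which is impossible.

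Complete these elements to a basis by adding at most $p(\phi+1)$ elements $P_i(\theta)$ with $i<M$. The basis is integral over $\cX$, and the sum of its indices $i$ is at most $M^2/(2p)+O(|I|M)$. By Lemma \ref{lem:disc} and \eqref{eqn:basis},
\[\Sigma\le\frac1p\cdot\frac H{d^k}+O(d^{-l/2}H+L\lambda).\]
As $p\ge2$, this contradicts \eqref{eqn:lower} when $l$ and $L$ are large.

\textit{Case (ii): $R>d^{l/2}$.} Then $l<2j\le L/2$, and Lemma \ref{lem:support}(c) shows that $j$ is $\delta$-entangled. After deleting the indices $m>L-4j$, the sets $\cE_m$ still have total mass at least $\delta RH/2$. Put $b=\lfloor l/2\rfloor$. Then $c_{n-b}\equiv c_{m-b}$ at the primes of $\cE_m$. Thus $(c_L,\beta)$ satisfies the congruences of Lemma \ref{lem:aux} for the family
\[\bigl(f^{j-b}(X)-c_{m-b},\ c_m,\ 1\bigr).\]
The degrees in this family sum to $O(d^{-b}R^2)$. We obtain a polynomial $Q$ of degree $O(d^{-b/2}R)$ in each variable and height $O(H/R^3)$. For $l$ large, \eqref{eqn:aux} cannot hold, so $Q(c_L,\beta)=0$. This contradicts Lemma \ref{lem:curve}.
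\end{proof}

\section{Uniform bounds on the index}\label{sec:galois}

\begin{prop}\label{prop:subtree}
Let $w\in V_l$, with $l\ge l_0$, and let $a\le n_*-l$. Then $\Gal(K(f^{-a}(w))/K(w))=W_a$.
\end{prop}

\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. Let $\Omega=f^{-(a-1)}(w)$ and $F=K(\Omega)$, and assume that $\Gal(F/K(w))=W_{a-1}$. If the assertion fails for $a$, then there are a prime $p\mid d$ and a nonzero function $u:\Omega\to\F_p$ such that
\[z=\prod_{\vartheta\in\Omega}\Bigl(\frac{\vartheta-1}t\Bigr)^{u(\vartheta)}\]
is a $p$-th power in $F$. The functions with this property form a $W_{a-1}$-module.

Suppose first that $u$ is constant. Then a $p$-th root of $\Delta_a(w)$ lies in the maximal abelian subextension of $F/K(w)$. By Kummer theory, $\Delta_a(w)$ is a product of powers of the $\Delta_s(w)$ with $s<a$, times a $p$-th power in $K(w)$. This is a local relation, contrary to Proposition \ref{prop:local}.

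Now suppose that $u$ is not constant. For a vertex $x$, let $\sigma_x\in W_{a-1}$ be supported above $x$ and rotate the children of $x$ transitively. Choose $x$ as deep as possible such that $u$ is not constant above $x$, and replace $u$ by $(\sigma_x-1)u$. The new function is nonzero, is supported above $x$, and is constant above each child of $x$. If it is constant above $x$, then $x\ne w$ by the previous paragraph, and we replace $x$ by its parent. We may thus assume in addition that $u$ is not constant above $x$.

Let $\theta$ be a child of $x$. Then $z=\prod_i\Delta_s(\zeta^i\theta)^{u_i}\in K(\theta)$, where $s$ is the distance from $x$ to $\Omega$, and the $u_i$ are not all equal. Write $z=y^p$ with $y\in F$, and put $y'=\sigma_x(y)/y$. An element of $W_{a-1}$ that fixes the subtree at $x$ pointwise commutes with $\sigma_x$, and multiplies $y$ by a $p$-th root of unity. It therefore fixes $y'$, so $y'\in K(f^{-s}(x))$.

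This field has Galois group $(W_{s-1})^d$ over $K(\theta)$, and $y'^p\in K(\theta)$. By Kummer theory, $y'^p=\sigma_x(z)/z$ is a product of powers of the $\Delta_{s'}(\zeta^i\theta)$ with $s'<s$, times a $p$-th power in $K(\theta)$. But some $\Delta_s(\zeta^i\theta)$ occurs in $\sigma_x(z)/z$ with an exponent prime to $p$. This is again a local relation of depth at least $l_0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:branch}
There is a bounded $k'\ge1$ such that $G_{n_*}\supseteq\Gamma_{k'}$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:exceptional} and \ref{lem:low}, there is a bounded $k\ge l_0$ such that levels $k+1,\dots,k+6$ are maximal. Let $J=\Gal(K_{n_*}/K_k)$ and $W=W_{n_*-k}$. For $w\in V_k$, let $\pi_w:J\to W$ be the action above $w$. Until the last sentence of the proof, $\Gamma_a$ denotes a subgroup of $W$.

By the choice of $k$, the map $J\to(W_6)^{V_k}$ is surjective. By Proposition \ref{prop:subtree}, the stabilizer of $w$ in $G_{n_*}$ maps onto $W$, so $\pi_w(J)$ is normal in $W$. Lemma \ref{lem:group}(b) gives $\pi_w(J)\supseteq\Gamma_1$.

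Let $x\ne w$ be in $V_k$. We claim that $\pi_w(\ker\pi_x)$ moves a vertex of depth $6$. If not, the action on the first six levels above $w$ factors through a surjection $\pi_x(J)\to W_6$. Its kernel moves a vertex of depth $1$, because $J\to(W_6)^{V_k}$ is surjective. By Lemma \ref{lem:group}(b), this kernel contains $[\Gamma_1,\Gamma_1]$, contradicting Lemma \ref{lem:group}(c). This proves the claim. Parts (b) and (a) of the same lemma now give $\pi_w(\ker\pi_x)\supseteq\Gamma_8$.

The intersection of two normal subgroups contains their commutator. Repeated use of Lemma \ref{lem:group}(a) therefore shows that
\[\pi_w\Bigl(\bigcap_{x\ne w}\ker\pi_x\Bigr)\supseteq\Gamma_{8+2d^k}.\]
The elements of this intersection are supported above $w$. As $w$ is arbitrary, the proposition holds with $k'=k+8+2d^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\rho=d^{1-r}$. If $L$ is bounded, the theorem follows from Proposition \ref{prop:high}. So assume that $L$ is large. The index then equals $[W_{n_*}:G_{n_*}]$.

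Let $l=k'$ be as in Proposition \ref{prop:branch}. Let $U$ be the group of families $u(m,\theta)\in\Z/d\Z$, with $l<m\le n_*$ and $\theta\in V_l$, for which $\prod\Delta_{m-l}(\theta)^{u(m,\theta)}$ is a $d$-th power in $K_l$. The kernel of $W_{n_*}\to W_l$ has commutator subgroup $\Gamma_l\subseteq G_{n_*}$. Its abelianization is given by the action on the $d$-th roots of the $\Delta_{m-l}(\theta)$. By Kummer theory,
\[[W_{n_*}:G_{n_*}]=[W_l:G_l]\cdot|U|.\]

The first factor is bounded, since $l$ is. For $p\mid d$, the elements of order $p$ in $U$ correspond to the relations of depth $l$. By Lemma \ref{lem:support}, the top $n$ of such a relation satisfies one of three conditions: $n$ is exceptional, $|n-L|$ is bounded, or $n-L$ is $\delta$-entangled. By Lemma \ref{lem:exceptional} and Theorem \ref{thm:entangled}, the number of possible tops is bounded. Each contributes at most $d^l$ to the dimension of $U[p]$. Since $U$ has exponent dividing $d$, its order is bounded.
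\end{proof}

\section{Applications to irreducible polynomials and function fields}\label{sec:applications}

\begin{proof}[Proof of Theorem \ref{thm:irred}]
In our coordinates, $f(X)-\beta$ is irreducible, and $L$ is large if $\tau$ is. Put $\rho=1/(24d^3+8)$. We will show that $\rho(\theta)\ge\rho$ for all $\theta\in V_n$ with $3\le n\le2L$, and hence for all $\theta$ of depth at most $2L$. Proposition \ref{prop:high} then extends this bound to every depth. Every iterate thus has at most $1/\rho$ irreducible factors, and Theorem \ref{thm:main} applies.

Fix such a $\theta$, let $M=[K(\theta):K]$, and write $\theta_i$ for the vertex of depth $i$ below $\theta$. Suppose that $\p\notin S$ is a pole of $\beta$. Every conjugate of $\theta$ has valuation $v_\p(\beta)/d^n$, so the norm of $\theta$ has valuation $\rho(\theta)v_\p(\beta)$. This is a nonzero integer, so $|v_\p(\beta)|\ge1/\rho(\theta)$. The poles of $\beta$ therefore have mass at most $\rho(\theta)H+O(\lambda)$.

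Next apply Lemma \ref{lem:disc} to the basis $P_0(\theta),\dots,P_{M-1}(\theta)$ of $K(\theta)/K$. By \eqref{eqn:basis}, the resulting upper bound is $M(\rho(\theta)H+O(L\lambda))$. A prime that ramifies in $K(\theta_3)$ divides $\disc(K(\theta)/K)$ to order at least $M/d^3$. Hence the primes of $\cD_1\cup\cD_2\cup\cD_3$ that ramify in $K(\theta_3)$ have mass at most $d^3\rho(\theta)H+o(H)$.

For $1\le i\le3$, let $z_i$ be the norm of $1-\theta_{i-1}$ from $K(\theta_{i-1})$ to $K$. Up to a power of $t$, we have $c_i-\beta=z_iz_i'$, where $z_i'$ is the product of $1-\theta'$ over the $\theta'\in V_{i-1}$ not conjugate to $\theta_{i-1}$. These satisfy
\[h(z_i)\le\rho(\theta_{i-1})H+O(\lambda),\qquad h(z_i')\le(1-\rho(\theta_{i-1}))H+O(\lambda).\]
Since $\theta_{i-1}-1=t\theta_i^d$, a prime of $\cD_i$ that divides $z_i$ and is unramified in $K(\theta_3)$ divides $z_i$ to order at least $d$. Therefore
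\[N(\cD_i)\le H-\Bigl(1-\frac1d\Bigr)\rho(\theta_{i-1})H+d^3\rho(\theta)H+o(H).\]

By irreducibility, $\rho(\theta_0)=\rho(\theta_1)=1$ and $\rho(\theta_2)\ge1/d$. Moreover, $(1-1/d)(2+1/d)\ge5/4$. Apply Proposition \ref{prop:moving} to $\prod_{i=1}^3(X-c_i)$, with $x=\beta$ and $\epsilon=1/16$. We obtain
\[\frac{31}{16}H\le\frac74H+(3d^3+1)\rho(\theta)H+o(H).\]
For $L$ large, this gives $\rho(\theta)\ge\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ff}]
Put $N_\p=\deg\p$ for primes of $K$, and normalize heights and masses on finite extensions by their degree over $K$. There are no archimedean places. We used three facts special to number fields, and each has a substitute.

The first is Northcott's theorem, in Lemma \ref{lem:heights}. Here $t$ is nonconstant, so $h(t)\ge1$, and the proof of that lemma gives $d^3\lambda\ge h(t)$ directly.

The second is Siegel's lemma, in Lemma \ref{lem:aux}. By Riemann--Roch, a subspace of $K^n$ of dimension $k\ge1$ and height $h$ contains a nonzero vector of height at most $h/k+O(1)$.

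The third is Proposition \ref{prop:moving}. To prove it, we may assume by the Lefschetz principle that the constant field is $\mathbb C$. We use the algebraic form of Yamanoi's second main theorem \cite{Yamanoi}. It states that for $q\ge3$, and for distinct morphisms $x,a_1,\dots,a_q$ from a compact Riemann surface of genus $g$ to $\PP^1$,
\[(q-2-\epsilon)\deg x\le\sum_{i=1}^q\#\{x=a_i\}+O_{q,\epsilon}\bigl(\max_i\deg a_i+g+1\bigr).\]
Apply this on the curve of the splitting field of $F$, taking for the $a_i$ the roots of $F$ together with $\infty$. (The case $\deg F=1$ of the proposition is trivial.) The degrees of the $a_i$, and the number of points where two of them agree, are $O_{\deg F}(1+h(F))$. By Riemann--Hurwitz, the same bound holds for $g$. Dividing by the degree of the splitting field gives Proposition \ref{prop:moving}.

With these substitutions, the proofs of Theorems \ref{thm:main} and \ref{thm:irred} apply as written.
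\end{proof}

\end{document}
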